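\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ClopUp}{\mathsf{ClopUp}}
\newcommand{\Pries}{\mathbf{Pries}}
\newcommand{\Esa}{\mathbf{Esa}}
\newcommand{\DLat}{\mathbf{DLat}}
\newcommand{\HA}{\mathbf{HA}}

\title{Free Heyting Algebras through a Tower of Equalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of Almeida's theorem that the limit of the Ghilardi complex is right adjoint to the inclusion of Esakia spaces in Priestley spaces, and hence describes the dual of the free Heyting algebra over an arbitrary distributive lattice. We replace the openness condition defining the complex by one equation between continuous maps. The stages of the resulting tower are compact because they are equalizers, and the universal property of the limit can be read off from the equation. An order-theoretic induction then shows that each stage of the Ghilardi complex is the image of the next stage of the tower, so that the two limits are the same space. The proof includes the relative form of the theorem, in which prescribed implications are preserved.
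\end{abstract}

\tableofcontents

\section{Introduction}

Free algebras record the formulas of a logic up to provable equivalence, and \textit{duality theory} is often the best way to see what they look like. For Boolean algebras and distributive lattices the dual spaces are powers of a two-point space. For \textit{Heyting algebras}, the algebras of intuitionistic logic, they have to be built in infinitely many stages. Two methods are classical:
\begin{enumerate}
\item The universal models, which describe the points of finite depth in the dual of a finitely generated free algebra (see e.g.\ \cite{Bellissima});
\item The step-by-step construction of Ghilardi \cite{Ghilardi}, which starts from a finite distributive lattice and adds one layer of implications at a time. It goes back to Urquhart \cite{Urquhart}, and was given a coalgebraic derivation by Bezhanishvili and Gehrke \cite{BG}.
\end{enumerate}

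Almeida \cite{Almeida} extended the second method to all distributive lattices. To a Priestley space $X$ he attaches the \textit{Ghilardi complex} $V_0\leftarrow V_1\leftarrow\cdots$, in which $V_0=X$ and $V_{n+1}$ consists of the closed rooted subsets of $V_n$ that satisfy a relative openness condition. His main theorem says that the limit $V_G(X)$ is an Esakia space, and that $V_G$ is right adjoint to the inclusion of Esakia spaces in Priestley spaces.

The difficulty lies in the openness condition. It has the form $\forall\exists$, and one has to show that it defines a closed set of subsets. In \cite{Almeida} this is done by a separation and compactness argument. Openness is related to implications by a prime filter argument, a universal property is proved for one step of the construction, and that property is iterated and carried to the limit. The shorter account in \cite{AB} quotes the closedness lemma and the one-step property from \cite{Almeida}. A reworked presentation is in the thesis \cite[Chapter 3]{Thesis}, which we have not been able to consult.

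The contribution of this paper is a proof that uses neither the closedness lemma, nor the prime filter argument, nor the one-step property. It has two parts:
\begin{enumerate}
\item We forget about openness, and keep those closed rooted sets $C$ for which
\[
\text{the root of } C \;=\; \text{the set of roots of the elements of } C.
\]
This gives a tower $W_0\leftarrow W_1\leftarrow\cdots$ of equalizers, whose limit is seen directly to be the right adjoint.
\item We show that $V_n$ is the image of $W_{n+1}$ in $W_n$. Thus $V_n$ is compact, as the continuous image of a compact space, and the two towers have the same limit.
\end{enumerate}

Several ingredients come from elsewhere. The view of an Esakia space as a Vietoris coalgebra $z\mapsto\up z$ is due to Esakia \cite{Esakia74} (see also \cite{DG}). The rooted subsets functor is studied in \cite{BG}, and Lemma \ref{lem:root} is proved as in \cite{Almeida}, where the idea is credited to Jibladze. The formula for the lifting $\overline h$ is the one in \cite{Almeida,AB}. The shape of our tower is dual to Kelly's construction of free algebras for a pointed endofunctor \cite{Kelly}, and related step-by-step methods for modal algebras are reviewed in \cite{BGJ}. What is new, as far as we know, is the use of this tower in place of the Ghilardi complex, and the comparison between them. No result from these works is assumed.

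The paper is arranged as follows. Section \ref{sec:prelim} collects standard facts and the definition of the Ghilardi complex. Section \ref{sec:main} contains the whole proof, ending with the main result, Theorem \ref{thm:main}. In Section \ref{sec:app} we deduce the algebraic reading of the stages and a description of colimits, and Section \ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

All lattices are bounded. For the duality theory recalled here, see \cite{DP,Esakia19}.

\begin{definition}
A \textit{Priestley space} is a compact ordered space in which $x\nleq y$ implies that some clopen upset contains $x$ and omits $y$. It is an \textit{Esakia space} if $\dn O$ is clopen for every clopen $O$. A \textit{Priestley morphism} is a continuous monotone map $f$. It is a \textit{p-morphism} if $f[\up z]=\up f(z)$ for all $z$.
\end{definition}

We write $\Pries$ for the category of Priestley spaces and Priestley morphisms, and $\Esa$ for that of Esakia spaces and continuous p-morphisms. Taking the lattice $\ClopUp(X)$ of clopen upsets makes $\Pries$ dual to the category $\DLat$ of distributive lattices, and $\Esa$ dual to the category $\HA$ of Heyting algebras. We use the following standard facts.
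\begin{itemize}
\item[(P)] A Priestley space is a Stone space in which $\up x$ is the intersection of the clopen upsets containing $x$. Closed subspaces and projective limits of Priestley spaces are Priestley spaces.
\item[(L)] In the projective limit of a sequence of Stone spaces, with projections $\pi_n$, every clopen set has the form $\pi_n^{-1}[O]$ with $O$ clopen. Hence two closed sets with the same image under every $\pi_n$ are equal.
\item[(V)] The \textit{Vietoris space} $V(X)$ of a Stone space $X$ is the set of its non-empty closed subsets, with the topology generated by
\[
[O]=\{C: C\subseteq O\}\quad\text{and}\quad\langle O\rangle=\{C: C\cap O\neq\emptyset\}\qquad(O\text{ clopen}).
\]
It is a Stone space, and $C\mapsto f[C]$ is continuous whenever $f$ is \cite{Michael,KKV}. In particular, $V(S)$ is a subspace of $V(X)$ when $S\subseteq X$ is closed.
\end{itemize}

We order $V(X)$ by \textit{reverse} inclusion. The sets $[O]$ are then clopen upsets witnessing that $V(X)$ is a Priestley space. If $X$ is a Priestley space, a subset $C$ is \textit{rooted} if it has a least element, its \textit{root} $r(C)$. We write $V_r(X)\subseteq V(X)$ for the subspace of closed rooted sets.

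For a Priestley morphism $f:Z\to X$, put $f^{\uparrow}(z)=f[\up z]$. This is a closed set with root $f(z)$, so $f^{\uparrow}$ is a monotone map $Z\to V_r(X)$ with $rf^{\uparrow}=f$. For clopen $O\subseteq X$ we have
\begin{equation}\label{eq:down}
f^{\uparrow}(z)\in\langle O\rangle\iff z\in\dn f^{-1}[O].
\end{equation}
Call $f$ \textit{admissible} if all the sets $\dn f^{-1}[O]$ are clopen. As $[O]$ is the complement of $\langle X-O\rangle$, this says exactly that $f^{\uparrow}$ is continuous. Every Priestley morphism out of an Esakia space is admissible, and so is every map to the one-point space.

\begin{definition}[\cite{Ghilardi,Almeida}]\label{def:complex}
Let $g:X\to Y$ be a Priestley morphism. A Priestley morphism $h:Z\to X$ is \textit{$g$-open} if $gh[\up z]=g[\up h(z)]$ for all $z\in Z$. A subset $C\subseteq X$ is \textit{$g$-open} if $g[C\cap\up s]=g[\up s]$ for all $s\in C$.

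For admissible $g$, the \textit{$g$-Ghilardi complex} over $X$ is given by $V_0=X$, $r_0=g$ and
\[
V_{n+1}=\{C\in V_r(V_n): C\text{ is $r_n$-open}\},
\]
where $r_{n+1}:V_{n+1}\to V_n$ is the root map. Its projective limit is $V_G^g(X)$. When $Y$ is a point we write $V_G(X)$.
\end{definition}

That each $V_n$ is again a Priestley space, so that the recursion can continue, is part of what we have to prove. Algebraically, $g$ is admissible when the implications between elements of the image of $g^{-1}$ exist, and $h$ is $g$-open when $h^{-1}$ preserves them (Lemma \ref{lem:dict}).

\section{The Free Heyting Algebra over a Distributive Lattice}\label{sec:main}

\subsection{The Idea of the Proof and a Finite Example}

Given a map $h:Z\to X$ out of an Esakia space, we can describe a point $z$ with increasing precision by $h_0(z)=h(z)$ and $h_{n+1}(z)=h_n[\up z]$. For $n\geq 1$ there are two ways of recovering $h_n(z)$ from $h_{n+1}(z)$: we can take its root, or we can take the roots of all its elements. We shall keep every description on which these two operations agree.

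Ghilardi's condition asks for more: this agreement must hold above each element of the description. But the extra demand can be postponed, since the same equation enforces it one step later.

\begin{example}
Let $X$ be the chain $0<1<2$, and write its subsets as strings. The set $C=\{012,\,01,\,12,\,2\}$ has root $012$, and the roots of its elements are $0,1,2$. So $C$ satisfies the equation. It is not $r$-open: the element $01$ lies below $1$, but no element of $C$ above $01$ has root $1$.

Now suppose that $C$ were both the root of some $\mathcal C$ and the set of roots of the elements of $\mathcal C$. Then $\mathcal C$ would contain a subset of $C$ with root $01$. The only such subset is $\{01\}$, which fails the equation. So $C$ has no extension to the next stage, and contributes nothing to the limit.
\end{example}

\subsection{Rooted Subsets and the Equalizer Tower}

\begin{lemma}\label{lem:root}
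For a Priestley space $X$, the set $V_r(X)$ is closed in $V(X)$, and $r:V_r(X)\to X$ is a Priestley morphism.
\end{lemma}
\begin{proof}
A point $x$ is the root of $C\in V(X)$ if and only if $x\in C\subseteq\up x$. By (P), this holds if and only if
\[
x\in O\Rightarrow C\in\langle O\rangle\quad\text{and}\quad x\in U\Rightarrow C\in[U]
\]
for all clopen sets $O$ and clopen upsets $U$. Each of these implications defines a clopen subset of $V(X)\times X$, so the graph of $r$ is compact. Hence the domain of $r$ is closed and $r$ is continuous. Monotonicity is clear.
\end{proof}

\begin{definition}
Let $X$ be a Priestley space and $K$ a closed subset of $V_r(X)$. The \textit{equalizer tower} of $K$ is given by $W_0=X$, $W_1=K$ and
\begin{equation}\label{eq:tower}
W_{n+1}=\{C\in V_r(W_n): r[C]=r(C)\}\qquad(n\geq1).
\end{equation}
We write $W(K)$ for its projective limit along the root maps, and $x_n=\pi_n(x)$ for the coordinates of $x\in W(K)$. A Priestley morphism $h:Z\to X$ is a \textit{$K$-map} if $h[\up z]\in K$ for all $z\in Z$.
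\end{definition}

Both sides of the equation in \eqref{eq:tower} are continuous functions of $C$ with values in the Hausdorff space $V(W_{n-1})$, by (V) and Lemma \ref{lem:root}. So, inductively, $W_{n+1}$ is closed in $V_r(W_n)$, and all the $W_n$ and $W(K)$ are Priestley spaces.

\begin{lemma}\label{lem:upset}
For all $x\in W(K)$ and $n\geq0$, we have $\pi_n[\up x]=x_{n+1}$.
\end{lemma}
\begin{proof}
If $x\leq y$, then $y_n\in y_{n+1}\subseteq x_{n+1}$. Conversely, by \eqref{eq:tower} all the maps in
\[
x_1\xleftarrow{\;r\;}x_2\xleftarrow{\;r\;}x_3\xleftarrow{\;r\;}\cdots
\]
are onto. So any element of $x_{n+1}$ is the $n$-th coordinate of some $y\in W(K)$ with $y_m\in x_{m+1}$ for all $m$. Since $x_m$ is the least element of $x_{m+1}$, we have $x\leq y$.
\end{proof}

\begin{theorem}\label{thm:tower}
The space $W(K)$ is an Esakia space and $\pi_0$ is a $K$-map. For every Esakia space $Z$ and $K$-map $h:Z\to X$, there is exactly one continuous p-morphism $\overline h:Z\to W(K)$ with $\pi_0\overline h=h$.
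\end{theorem}
\begin{proof}
By \eqref{eq:down} and Lemma \ref{lem:upset}, $\dn\pi_n^{-1}[O]=\{x: x_{n+1}\in\langle O\rangle\}$, which is clopen. So $W(K)$ is an Esakia space by (L). Also $\pi_0[\up x]=x_1\in K$.

Let $k:Z\to W(K)$ be a Priestley morphism with components $k_n$. The closed sets $k[\up z]$ and $\up k(z)$ have $n$-th projections $k_n[\up z]$ and $k_{n+1}(z)$ respectively. By (L), therefore,
\[
k\text{ is a p-morphism}\iff k_{n+1}=k_n^{\uparrow}\text{ for all }n.
\]
This proves uniqueness. For existence, it remains to check that $h_0=h$ and $h_{n+1}=h_n^{\uparrow}$ define compatible Priestley morphisms $h_n:Z\to W_n$. Suppose that $h_0,\dots,h_n$ are such. Since $Z$ is an Esakia space, $h_{n+1}$ is a Priestley morphism into $V_r(W_n)$, and $rh_{n+1}=h_n$. It takes its values in $W_{n+1}$: for $n=0$ because $h$ is a $K$-map, and for $n\geq1$ because
\[
r[h_{n+1}(z)]=rh_n[\up z]=h_{n-1}[\up z]=h_n(z)=r(h_{n+1}(z)).\qedhere
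\]
\end{proof}

Taking $K=V_r(X)$ already gives an explicit right adjoint to the inclusion of $\Esa$ in $\Pries$. We now show that it is $V_G$.

\subsection{Recovering the Ghilardi Complex}

Fix an admissible map $g:X\to Y$, and let $(W_n)$ be the equalizer tower of
\[
K_g=\{C\in V_r(X): g[C]=g^{\uparrow}(r(C))\}.
\]
This set is closed, being once more the equalizer of two continuous maps. By definition, the $K_g$-maps are exactly the $g$-open maps.

\begin{proposition}\label{prop:compare}
For every $n$, the space $V_n$ is the ordered subspace $r[W_{n+1}]$ of $W_n$.
\end{proposition}
\begin{proof}
For $n=0$, each $x\in X$ is the root of $\up x\in K_g$. Assume the claim up to $n$. Then $V_n$ is compact, hence closed in $W_n$. So $V_{n+1}$ is defined, and is an ordered subspace of $V_r(W_n)$ by (V). For $s\in V_n$, the set $\up s$ will be computed in $V_n$.

If $n\geq1$, then
\begin{equation}\label{eq:roots}
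r_n[\up s]=s\qquad(s\in V_n).
\end{equation}
Indeed, each $t\geq s$ is a subset of $s$, so its root lies in $s$. Conversely, each $a\in s$ is the root of $\{b\in s: a\leq b\}$, which is closed and inherits $r_{n-1}$-openness from $s$.

It follows that a closed set $D\subseteq V_n$ with root $s$ belongs to $W_{n+1}$ if and only if $r_n[D]=r_n[\up s]$. (For $n=0$ this is the definition of $K_g$.) Hence, for closed $C\subseteq V_n$,
\begin{equation}\label{eq:open}
C\text{ is $r_n$-open}\iff\text{each $s\in C$ is the root of some $D\in W_{n+1}$ with $D\subseteq C$}.
\end{equation}
From left to right take $D=C\cap\up s$, and from right to left use $D\subseteq C\cap\up s\subseteq\up s$.

Now let $C\in V_{n+1}$. Openness at its root gives $C\in W_{n+1}$. The principal upset $\mathcal C=\{D\in W_{n+1}: D\subseteq C\}$ is closed and has root $C$, and $r[\mathcal C]=C$ by \eqref{eq:open}. So $\mathcal C\in W_{n+2}$, and $C\in r[W_{n+2}]$.

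Conversely, let $\mathcal C\in W_{n+2}$ and $C=r(\mathcal C)=r[\mathcal C]$. Then $C$ is closed and rooted, and $C\subseteq r[W_{n+1}]=V_n$. Each $s\in C$ is the root of some $D\in\mathcal C$, and $D\subseteq C$ because $C$ is the root of $\mathcal C$. By \eqref{eq:open}, $C\in V_{n+1}$.
\end{proof}

\begin{theorem}[Almeida \cite{Almeida}]\label{thm:main}
Let $g:X\to Y$ be an admissible Priestley morphism.
\begin{enumerate}
\item The $g$-Ghilardi complex over $X$ consists of Priestley spaces and surjective Priestley morphisms $V_{n+1}\to V_n$.
\item Its limit $V_G^g(X)$ is an Esakia space, and $\pi_0:V_G^g(X)\to X$ is $g$-open. For every Esakia space $Z$ and $g$-open map $h:Z\to X$, there is exactly one continuous p-morphism $\overline h:Z\to V_G^g(X)$ with $\pi_0\overline h=h$.
\end{enumerate}
In particular, $V_G$ is right adjoint to the inclusion $\Esa\to\Pries$. Dually, the left adjoint to the inclusion $\HA\to\DLat$ sends $\ClopUp(X)$ to $\ClopUp(V_G(X))$, which is the union of the chain of lattices $\ClopUp(V_n)$.
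\end{theorem}
\begin{proof}
By Proposition \ref{prop:compare}, $V_n$ is a closed subspace of $W_n$. Each $s\in V_n$ is the root of $\up s\in V_{n+1}$. With Lemma \ref{lem:root}, this gives (1).

Since $V_n\subseteq W_n$, the limit $V_G^g(X)$ is an ordered subspace of $W(K_g)$. It is the whole space, because every $x\in W(K_g)$ has $x_n=r(x_{n+1})\in V_n$. So (2) is Theorem \ref{thm:tower}.

When $Y$ is a point, every Priestley morphism into $X$ is $g$-open. Then (2) says that $\pi_0$ is a universal arrow from the inclusion to $X$, and such arrows determine a right adjoint. The last assertion follows by duality.
\end{proof}

\begin{remark}
By the recursion for $\overline h$ and Lemma \ref{lem:upset}, the right adjoint acts on a morphism by iterated direct images, as in \cite{Almeida}. The theorem also holds for a family $(g_i)$ of admissible maps out of $X$, with $V_1$ consisting of the closed rooted sets that are $g_i$-open for all $i$. Take $K=\bigcap_i K_{g_i}$, and read each statement about $r_0$ as a statement about every $g_i$.
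\end{remark}

\section{Some Consequences for Heyting Algebras}\label{sec:app}

The results of this section are not used in the proof above. They recover the algebraic statements which accompany the theorem in \cite{Almeida}.

\subsection{Adding One Layer of Implications}

\begin{lemma}\label{lem:dict}
A Priestley morphism $g:X\to Y$ is admissible if and only if $g^{-1}[U]\to g^{-1}[U']$ exists in $\ClopUp(X)$ for all $U,U'\in\ClopUp(Y)$. In that case, a Priestley morphism $h:Z\to X$ is $g$-open if and only if $h^{-1}$ preserves these implications.
\end{lemma}
\begin{proof}
For clopen upsets $A,B$ of a Priestley space, the complement of $\dn(A-B)$ is the largest upset whose intersection with $A$ lies in $B$. It is open, hence a union of clopen upsets. So $A\to B$ exists exactly when this complement is clopen, and is then equal to it. Every clopen subset of $Y$ is a finite union of sets $U-U'$, which gives the first claim.

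For the same reason, preservation means that $h^{-1}[\dn g^{-1}[O]]=\dn(gh)^{-1}[O]$ for all clopen $O\subseteq Y$. By \eqref{eq:down}, this says that the closed sets $g[\up h(z)]$ and $gh[\up z]$ meet the same clopen sets, that is, that they are equal.
\end{proof}

\begin{corollary}
Let $g:X\to Y$ be admissible. Then $r_1:V_1\to X$ is admissible and $g$-open. For every admissible $g$-open map $h:Z\to X$ from a Priestley space, $h^{\uparrow}$ is the only $r_1$-open Priestley morphism $k:Z\to V_1$ with $r_1k=h$.
\end{corollary}
\begin{proof}
By \eqref{eq:roots}, $r_1^{\uparrow}$ is the inclusion of $V_1$ in $V_r(X)$. So it is continuous, and $r_1$ is $g$-open because $V_1\subseteq K_g$. By \eqref{eq:roots} again, a Priestley morphism $k$ with $r_1k=h$ is $r_1$-open if and only if $k=h^{\uparrow}$. Finally, $h[\up z]\in V_1$ by \eqref{eq:open}, since for $z'\geq z$ the point $h(z')$ is the root of $h[\up z']\in K_g$, a subset of $h[\up z]$.
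\end{proof}

Applied to each $r_n$ in turn, this says that $\ClopUp(V_{n+1})$ is obtained from $\ClopUp(V_n)$ by freely adding all implications, while keeping those added at the previous step. So the chain of lattices in Theorem \ref{thm:main} is the algebraic step-by-step construction.

\subsection{Colimits of Heyting Algebras}

Theorem \ref{thm:tower} allows any closed set $K$, so it treats all diagrams at once.

\begin{corollary}
Let $(X_i)$ be a small diagram in $\Esa$, and let $L$ be its limit in $\Pries$, with projections $p_i$. Put
\[
K=\{C\in V_r(L): p_i[C]=\up p_i(r(C))\text{ for all }i\}.
\]
Then $W(K)$, with the maps $p_i\pi_0$, is the limit of the diagram in $\Esa$. Dually, $\ClopUp(W(K))$ is the colimit of the Heyting algebras $\ClopUp(X_i)$.
\end{corollary}
\begin{proof}
The set $K$ is closed, since $x\mapsto\up x$ is continuous on each Esakia space $X_i$. A Priestley morphism $h:Z\to L$ is a $K$-map exactly when every $p_ih$ is a p-morphism. Now apply Theorem \ref{thm:tower}.
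\end{proof}

\section{Conclusions and Further Research}\label{sec:concl}

We have obtained the dual of the free Heyting algebra over a distributive lattice from a single equation, and have identified the stages of the Ghilardi complex as the points of the equalizer tower which extend one step further. The tower is the easier object for proving the universal property. The complex, whose maps are surjective, remains the right one for studying formulas of bounded implication depth.

It would be interesting to know for which subvarieties of Heyting algebras there is a similar tower in which every point that extends a fixed number of steps extends to the limit.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Almeida} R.~N. Almeida, \textit{Colimits and free constructions of Heyting algebras through Esakia duality}, arXiv:2402.08058.

\bibitem{Thesis} R.~N. Almeida, \textit{Representations and model theory of free Heyting algebras}, Ph.D. thesis, University of Amsterdam, 2026.

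\bibitem{AB} R.~N. Almeida and N.~Bezhanishvili, \textit{Coalgebraic semantics for intuitionistic modal logic}, arXiv:2406.10649.

\bibitem{Bellissima} F.~Bellissima, \textit{Finitely generated free Heyting algebras}, J. Symbolic Logic 51 (1986), 152--165.

\bibitem{BG} N.~Bezhanishvili and M.~Gehrke, \textit{Finitely generated free Heyting algebras via Birkhoff duality and coalgebra}, Log. Methods Comput. Sci. 7 (2:9) (2011), 1--24.

\bibitem{BGJ} N.~Bezhanishvili, S.~Ghilardi and M.~Jibladze, \textit{Free modal algebras revisited: the step-by-step method}, in: Leo Esakia on Duality in Modal and Intuitionistic Logics, Springer, 2014, 43--62.

\bibitem{DG} B.~A. Davey and J.~C. Galati, \textit{A coalgebraic view of Heyting duality}, Studia Logica 75 (2003), 259--270.

\bibitem{DP} B.~A. Davey and H.~A. Priestley, \textit{Introduction to Lattices and Order}, 2nd ed., Cambridge University Press, 2002.

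\bibitem{Esakia74} L.~Esakia, \textit{Topological Kripke models}, Soviet Math. Dokl. 15 (1974), 147--151.

\bibitem{Esakia19} L.~Esakia, \textit{Heyting Algebras: Duality Theory}, Springer, 2019.

\bibitem{Ghilardi} S.~Ghilardi, \textit{Free Heyting algebras as bi-Heyting algebras}, C. R. Math. Rep. Acad. Sci. Canada 14 (1992), 240--244.

\bibitem{Kelly} G.~M. Kelly, \textit{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. 22 (1980), 1--83.

\bibitem{KKV} C.~Kupke, A.~Kurz and Y.~Venema, \textit{Stone coalgebras}, Theoret. Comput. Sci. 327 (2004), 109--134.

\bibitem{Michael} E.~Michael, \textit{Topologies on spaces of subsets}, Trans. Amer. Math. Soc. 71 (1951), 152--182.

\bibitem{Urquhart} A.~Urquhart, \textit{Free Heyting algebras}, Algebra Universalis 3 (1973), 94--97.

\end{thebibliography}

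\end{document}
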